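\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}

\begin{document}

\begin{frontmatter}

\title{The duration of recessions cannot follow a power law when shocks are moderately fat-tailed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wright \cite{wright05} fits an exponential law to the recession durations for which Ormerod and Mounfield \cite{ormerod01} had proposed a power law, and later fits disagree. But for a broad class of nonlinear economies, with short or long memory, the question can be decided by proof. For every shock distribution of finite variance we find the smallest possible tail exponent of the duration. Power-law tails are impossible exactly when the shocks have all moments and an upper tail no thinner than a Gaussian one, which is the shape reported for GDP growth. We also give sharp conditions for the exponential law.
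\end{abstract}

\begin{keyword}
Econophysics \sep Recessions \sep Power laws \sep Exponential laws \sep Persistence probabilities
\end{keyword}
\end{frontmatter}

Wright \cite{wright05} re-examines the 336 recessions that Ormerod and Mounfield \cite{ormerod01} identify in 17 economies between 1870 and 1994. A recession is a maximal run of years of negative growth, and its duration $D$ is the length of the run. The counts are in Table 1.

\begin{table}[h]
\caption{Recessions by length, from \cite{ormerod01}}
\begin{tabular}{l l l l l l l l}
\hline
$D$ (years) & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\
\hline
Count & 206 & 88 & 23 & 10 & 5 & 3 & 1
\end{tabular}
\end{table}

Ormerod and Mounfield take the frequency to be proportional to $D^{-\beta}$, with $\beta=1.69$, or $\beta=3.23$ when one-year recessions are dropped. Wright finds that $\e^{-\lambda D}$ fits the full table better, but concedes the reduced table to the power law. Ausloos et al.\ \cite{ausloos04} lean towards a power law for quarterly data and leave the matter open. Redelico et al.\ \cite{redelico08} report a power law for Latin America, and Ormerod \cite{ormerod08} reports a good exponential fit to a longer annual series. A fit to a handful of durations, however, cannot determine a tail. We ask instead which tails an economy driven by random shocks can produce.

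This is a persistence problem, and it is best understood for stationary Gaussian processes. Newell and Rosenblatt \cite{newell62} show that the probability of a long run falls faster than every power whenever the correlations tend to zero. Its rate under long memory is found in \cite{dembo17,feldheim26}, and conditions for an exponential rate in \cite{aurzada20,feldheim21}. Results for non-Gaussian shocks mainly concern autoregressions and moving averages of finite order, as in \cite{aurzada21}. We allow every shock distribution of finite variance, nonlinear responses and infinite memory. To our knowledge no criterion for excluding a power law was known in this setting, even for linear responses.

Let the shocks $\xi_t$, $t\in\mathbb{Z}$, be independent copies of a variable $\xi$ with mean 0 and variance 1. An \emph{economy} is a growth process
\begin{equation}\label{model}
g_t=F_t+\xi_t,\qquad F_t=F(\xi_{t-1},\xi_{t-2},\dots),
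\end{equation}
with $\EE F_t^2<\infty$ and $0<\PP(g_t<0)<1$, such that changing $\xi_{t-j}$ by $h$ changes $F_t$ by at most $\psi_j|h|$, where
\begin{equation}\label{memory}
\Psi^2=\sum_{j\ge1}\psi_j^2<\infty .
\end{equation}
Thus $F_t$ is expected growth and $\xi_t$ is the surprise. The economy is \emph{linear} if $F_t=\mu+\sum_j c_j\xi_{t-j}$, as in Slutsky's model of the business cycle \cite{slutsky37}. Then $\psi_j=|c_j|$, and (\ref{memory}) says only that growth has finite variance. So causal stationary ARMA and long-memory ARFIMA models are included. Contracting nonlinear autoregressions are included too, for instance with a policy term that acts only after negative growth.

Write $p_n=\PP(g_1<0,\dots,g_n<0)$ and $r=p_1-p_2$. The process is stationary and ergodic, so $p_n\to0$ and $r>0$. The long-run fraction of recessions that last at least $n$ years is
\[
\PP(D\ge n)=\PP(g_1<0,\dots,g_n<0\mid g_0\ge0,\ g_1<0)=(p_n-p_{n+1})/r .
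\]
This is non-increasing in $n$. Hence, for $n'>n$,
\begin{equation}\label{transfer}
p_n=r\sum_{k\ge n}\PP(D\ge k),\qquad
\PP(D\ge 2n)\le\frac{p_n}{rn},\qquad
\PP(D\ge n)\ge\frac{p_n-p_{n'}}{rn'} .
\end{equation}
Define the \emph{tail exponent} of the economy by
\begin{equation}\label{beta}
\beta=1+\liminf_{n\to\infty}\frac{-\log\PP(D\ge n)}{\log n}
=2+\liminf_{n\to\infty}\frac{-\log p_n}{\log n}.
\end{equation}
The two expressions agree by the first two relations in (\ref{transfer}). A frequency proportional to $D^{-\beta}$ has tail exponent $\beta$. The value $\beta=\infty$ means that $D$ has finite moments of all orders, so there is no power-law tail even along a subsequence of durations. Note that $\beta\ge2$ always holds, so stationarity alone excludes a tail with $\beta=1.69$.

The smallest possible tail exponent can be read off from the shocks. Put
\[
b_n=\min\{b\ge1:\PP(\xi>b)\le 1/n\},\qquad
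T(n)=\sup_{L\ge n}L\,\PP\bigl(|\xi|>b_n\sqrt L\bigr).
\]
Roughly, $b_n$ is the best shock in $n$ years, and $T(n)$ is the chance of a single shock large enough to outweigh it for $n$ years or more. Call the shocks \emph{thin} if $\liminf b_n/\sqrt{\log n}=0$, and set
\[
\kappa=
\begin{cases}
0 & \text{if the shocks are thin},\\[2pt]
\displaystyle\liminf_{n\to\infty}\frac{-\log T(n)}{\log n} & \text{otherwise}.
\end{cases}
\]
Chebyshev's inequality gives $T(n)\le1$, so $0\le\kappa\le\infty$.

\begin{thm}\label{main}
Every economy has $\beta\ge2+\kappa$. If $\kappa<\infty$, then for each $\mu>0$ there is an economy with mean growth $\mu$ and $\beta=2+\kappa$. It can be taken to be linear if the shocks are symmetric or thin.
\end{thm}

\begin{cor}\label{window}
Every economy driven by $\xi$ has $\beta=\infty$ if and only if
\begin{equation}\label{moderate}
\begin{gathered}
\EE|\xi|^k<\infty\ \text{ for all } k, \quad\text{and}\\
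\PP(\xi>x)\ge \e^{-Cx^2}\ \text{ for some $C$ and all large $x$}.
\end{gathered}
\end{equation}
\end{cor}

\begin{pf}
By the definition of $b_n$, the second condition holds exactly when the shocks are not thin. If all moments are finite, then $T(n)\le n^{-k}\,\EE|\xi|^{2k+2}$ for every $k$. Conversely $b_n\le\sqrt n$, so $T(n)\ge n\PP(|\xi|>n)$, and $\kappa=\infty$ forces all moments to be finite. Thus (\ref{moderate}) is equivalent to $\kappa=\infty$. \qed
\end{pf}

Fagiolo et al.\ \cite{fagiolo08} find that output growth in most OECD countries is well described by a density proportional to $\exp(-|x/\sigma|^a)$, after centring, with $a<2$. The fat tails remain when autocorrelation is removed. Shocks of this shape satisfy (\ref{moderate}) exactly when $a\le2$. For $a>2$, and for bounded shocks, Theorem \ref{main} gives a linear economy with $\beta=2$, although its correlations tend to zero. The Gaussian case of Newell and Rosenblatt therefore lies on the boundary. Thinner shocks can be too weak to interrupt a slow downturn.

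The proof of Theorem \ref{main} rests on a bound that holds for every $n$. We use a theorem of Gavinsky et al.\ \cite{gavinsky15}. Suppose that $n$ events, each of probability $p$, are determined by independent variables, and that each variable enters at most $N$ of the events. Then the probability that at least $(p+\epsilon)n$ of them occur is at most $\e^{-2\epsilon^2n/N}$.

\begin{lem}\label{key}
Fix $x>0$ and call year $t$ depressed if $F_t<-2x$. Let $B_n$ be the event that more than half of the years $1,\dots,n$ are depressed. Then
\begin{equation}\label{hazard}
p_n\le \e^{-n\PP(\xi\ge2x)/2}+\PP(B_n).
\end{equation}
Suppose also that $x^2\ge8\,\EE F_t^2$. Let $J$ be a set of $N\ge1$ lags, let $v=\sum_{j\notin J}\psi_j^2$, and let $u>0$. Then
\begin{equation}\label{depressed}
\begin{split}
\PP(B_n)\le{}& \e^{-n/(32N)}+4\e^{-x/(2u)}+4\e^{-x^2/(4v)}\\
&+4\sum_{j\notin J}\PP\bigl(\psi_j(|\xi|+1)>u\bigr),
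\end{split}
\end{equation}
where the third term is zero if $v=0$.
\end{lem}

\begin{pf}
Put $q=\PP(\xi\ge2x)<1$. Whether a year is depressed is determined by earlier shocks. If it is not depressed, its growth is non-negative with conditional probability at least $q$. Let $G_t$ count the years in $1,\dots,t$ that are not depressed. Then
\[
(1-q)^{-G_t}\,\mathbf{1}\{g_1<0,\dots,g_t<0\}
\]
is a supermartingale that starts at 1. Outside $B_n$ we have $G_n\ge n/2$. So $p_n\le(1-q)^{n/2}+\PP(B_n)$, which gives (\ref{hazard}).

Now write $F_t=Y_t+Z_t$, where $Y_t=\EE(F_t\mid\xi_{t-j},\,j\in J)$. On $B_n$, either $Y_t<-x$ in at least $n/4$ of the years, or $Z_t<-x$ in at least $n/4$ of them. We have $\PP(Y_t<-x)\le\EE F_t^2/x^2\le1/8$, and each shock enters at most $N$ of the $Y_t$. By \cite{gavinsky15} the first alternative has probability at most $\e^{-n/(32N)}$. By Markov's inequality the second has probability at most $4\PP(Z_t<-x)$.

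To bound this, reveal the shocks with lags outside $J$ one at a time. Martingale convergence gives $Z_t=\sum_{j\notin J}d_j$. Given the shocks already revealed, the increment $d_j$ is a centred function of $\xi_{t-j}$ with Lipschitz constant $\psi_j$. So its conditional variance is at most $\psi_j^2$, and
\begin{equation}\label{increment}
|d_j|\le\psi_j(|\xi_{t-j}|+1).
\end{equation}
We truncate as Fuk and Nagaev do \cite{fuk71}. The variable $d_j'=\min(-d_j,u)$ has conditional mean at most 0 and conditional second moment at most $\psi_j^2$. Let $0<\theta\le1/u$. Since $\e^y\le1+y+y^2$ for $y\le1$, every partial sum satisfies $\EE\exp(\theta\sum d_j')\le\e^{\theta^2v}$. Fatou's lemma and Markov's inequality give
\[
\PP(Z_t<-x)\le\e^{-\theta x+\theta^2v}+\sum_{j\notin J}\PP(|d_j|>u).
\]
Take $\theta=\min\{1/u,\,x/(2v)\}$, so that the first term is at most $\e^{-\theta x/2}$, and apply (\ref{increment}). This proves (\ref{depressed}). \qed
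\end{pf}

\begin{pf*}{Proof of Theorem \ref{main}.}
We first show that $\beta\ge2+\kappa$. For thin shocks there is nothing to prove, so assume that $b_n\ge c\sqrt{\log n}$ for some $c>0$ and all large $n$. Fix $0<\eta<1/4$. For large $n$ apply Lemma \ref{key} with
\[
N=\lfloor n^{1-\eta}\rfloor,\qquad x=b_N/2,\qquad u=xn^{-\eta},
\]
and let $J$ consist of $N$ lags with the largest values of $\psi_j$. Then $v\to0$, and $\psi_j\le\Psi/\sqrt N$ for $j\notin J$.

Since $b_N>1$, we have $\PP(\xi\ge b_N)\ge1/N$. So the first term of (\ref{hazard}) and the first two terms of (\ref{depressed}) are $O(\e^{-n^\eta/32})$. The third term of (\ref{depressed}) is at most $4N^{-c^2/(16v)}$, which falls faster than every power because $v\to0$. In the last term we omit lags with $\psi_j=0$. For the others $u/\psi_j\ge2$ when $n$ is large, so $\psi_j(|\xi|+1)>u$ implies $|\xi|>u/(2\psi_j)$. Hence, for every $k$,
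\begin{equation}\label{upper}
p_n\le4\sum_{j\notin J}\PP\Bigl(|\xi|>\frac{b_N}{4n^{\eta}\psi_j}\Bigr)+O(n^{-k}).
\end{equation}
Put $L_j=(4n^\eta\psi_j)^{-2}$ and $M=\lfloor n^{1-4\eta}\rfloor$. For large $n$ we have $L_j\ge Nn^{-2\eta}/(16\Psi^2)\ge M$ and $b_N\ge b_M$. So the $j$th probability in (\ref{upper}) is at most $T(M)/L_j$, and
\[
p_n\le64\,\Psi^2n^{2\eta}\,T(M)+O(n^{-k}).
\]
By (\ref{beta}), $\beta\ge2+(1-4\eta)\kappa-2\eta$. Letting $\eta\to0$ gives the bound.

We now show that the bound is attained when $\kappa<\infty$. Let $\phi(y)=y$ if the shocks are symmetric or thin, and $\phi(y)=\EE|\xi|-|y|$ otherwise. In both cases $\phi$ has Lipschitz constant 1, $\phi(y)\le\max(y,1)$, and $\phi(\xi)$ has mean 0 and variance at most 1. Consider
\begin{equation}\label{family}
F_t=\mu+\sum_{j\ge1}\psi_j\,\phi(\xi_{t-j}),
\end{equation}
where $\psi$ ranges over the non-negative sequences in $\ell^2$, a complete metric space. Each $g_t$ depends continuously on $\psi$ in mean square, and $p_n$ is the probability of an open set. So $p_n$ is lower semicontinuous in $\psi$, and the sets
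\[
U_k=\{\psi:\ p_n>n^{-\kappa-1/k}\text{ for some }n\ge k\}
\]
are open. It is enough to show that each is dense. Baire's theorem then gives a $\psi$ in all of them. For this $\psi$ we have $p_1>0$, and $p_1<1$ because $\EE g_t=\mu>0$. It therefore defines an economy, and $\beta\le2+\kappa$.

Fix a sequence $\psi$ that vanishes beyond some lag $m\ge1$, and fix $0<\epsilon\le1$. Put $K=\mu+7+\sum_j\psi_j$. For integers $L\ge N\ge4m$, let $n=\lfloor N/4\rfloor$ and add $\epsilon/\sqrt L$ to each of $\psi_1,\dots,\psi_L$. This moves $\psi$ by $\epsilon$ in $\ell^2$, and growth becomes
\[
g_t=\mu+\xi_t+\sum_{j=1}^m\psi_j\phi(\xi_{t-j})+\frac{\epsilon}{\sqrt L}\sum_{s=t-L}^{t-1}\phi(\xi_s).
\]
We show that the new sequence lies in $U_k$ for suitable $N$ and $L$.

For every $1\le t\le n$, the last sum contains $W=\sum_{s=n-L}^{-m}\phi(\xi_s)$, which has between $L/2$ and $L$ terms. What remains is one partial sum on each side of $W$, each with at most $L/2$ terms. By Kolmogorov's inequality, both stay at most $3\sqrt L$ for all these $t$, except with probability at most $1/9$. Also $\xi_s\le b_N$ for all $1-m\le s\le n$, except with probability at most $(n+m)/N\le1/2$. These events are independent of $W$, and on them $g_t\le Kb_N+\epsilon W/\sqrt L$ for $1\le t\le n$. Hence
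\begin{equation}\label{lower}
p_n\ge\tfrac13\,\PP(W<-y),\qquad y=Kb_N\sqrt L/\epsilon\ge7\sqrt L .
\end{equation}

If the shocks are thin, let $N\to\infty$ along a sequence with $b_N=o(\sqrt{\log N})$. For each $N$, the central limit theorem lets us choose $L$ so large that $\PP(W<-y)\ge\frac12\Phi(-Kb_N/\epsilon)$, where $\Phi$ is the standard normal distribution function. Then $p_n\ge n^{-o(1)}$, so the new sequence lies in $U_k$ for large $N$.

If the shocks are not thin, we use a single large shock. Put $\rho=\PP(\phi(\xi)<-2y)$. For either choice of $\phi$ we have $\frac12\PP(|\xi|>3y)\le\rho\le1/(4y^2)$. For each term of $W$, consider the event that it is the only term below $-2y$ and that the other terms sum to less than $y$. These events are disjoint and imply $W<-y$. Each has probability at least $\rho(1-L\rho-L/y^2)\ge\rho/2$. With $A=3K/\epsilon$, (\ref{lower}) gives
\[
p_n\ge\frac{L}{24}\,\PP\bigl(|\xi|>Ab_N\sqrt L\bigr).
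\]
By the definition of $\kappa$ there are arbitrarily large $M$, and $\Lambda\ge M$, such that $\Lambda\PP(|\xi|>b_M\sqrt\Lambda)\ge M^{-\kappa-1/(2k)}$. Take $N=\lfloor M/A^2\rfloor$ and $L=\lfloor\Lambda/A^2\rfloor$. Then $Ab_N\sqrt L\le b_M\sqrt\Lambda$, so
\[
p_n\ge \frac{M^{-\kappa-1/(2k)}}{48A^2}.
\]
Since $n\sim M/(4A^2)$, this exceeds $n^{-\kappa-1/k}$ for large $M$. Thus $U_k$ is dense in both cases. \qed
\end{pf*}

The exponent in Theorem \ref{main} is a lower limit, so the extremal economy may show it only along a subsequence of durations. When the shocks themselves have power-law tails, a full power law can occur, and its possible exponents can be listed.

\begin{thm}\label{power}
Suppose that $\PP(\xi>x)$ and $\PP(\xi<-x)$ are both $x^{-\alpha+o(1)}$, where $\alpha>2$. An economy with $\PP(D\ge n)=n^{1-\beta+o(1)}$ exists if and only if
\[
\beta\ge2+\alpha/2 .
\]
For $\gamma\ge1/2$ and $\mu\ge0$, the linear economy with $c_j=j^{-\gamma}/\log(j+1)$ obeys this law with $\beta=2+\alpha\gamma$.
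\end{thm}

\begin{pf}
Here $b_n=n^{1/\alpha+o(1)}$ and $T(n)=n^{-\alpha/2+o(1)}$, so necessity follows from Theorem \ref{main}. In the linear example $J=\{1,\dots,N\}$. For $2<a<\alpha$ we have $\EE|\xi|^a<\infty$, so the sum in (\ref{upper}) is $O\bigl((n^\eta/b_N)^aN^{1-a\gamma}\bigr)$. Letting $a\to\alpha$ and $\eta\to0$ gives $p_n\le n^{-\alpha\gamma+o(1)}$.

The reverse inequality again comes from one large shock, the usual mechanism for heavy tails (see \cite{wang26} for moving averages). Fix $\delta>0$ and put $z=n^{1/\alpha+\delta}$. For $1-n\le s\le0$, consider the event that
\begin{enumerate}
\item[(i)] $\xi_s<-z/c_{2n}$;
\item[(ii)] no other shock with index in $[1-n,0]$ is below $-z/c_{2n}$;
\item[(iii)] $g_t-c_{t-s}\xi_s<z$ for all $1\le t\le n$.
\end{enumerate}
These $n$ events are disjoint. Each implies $g_1<0,\dots,g_n<0$, because $c_{t-s}\ge c_{2n}$. Conditions (ii) and (iii) do not involve $\xi_s$. By the Marcinkiewicz--Zygmund inequality and (\ref{memory}), the variables in (iii) have uniformly bounded $a$th absolute moments. So (ii) or (iii) fails with probability $O(nz^{-a})$, which tends to zero when $a$ is close to $\alpha$. For large $n$,
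\[
p_n\ge\tfrac12\,n\,\PP(\xi<-z/c_{2n})=n^{-\alpha\gamma-\alpha\delta+o(1)} .
\]
As $\delta$ is arbitrary, $p_n=n^{-\alpha\gamma+o(1)}$. Finally, (\ref{transfer}) with $n'=\lceil n^{1+\delta}\rceil$ and $\delta\to0$ gives $\PP(D\ge n)=n^{-1-\alpha\gamma+o(1)}$. \qed
\end{pf}

With such shocks $\beta$ always exceeds 3. The exponent $3.23$ would require $\alpha\le2.46$, and so an infinite third moment.

Excluding a power law does not yet give Wright's exponential law. That needs shorter memory and a stronger moment condition, and neither requirement can be dropped. Parts (b) and (c) below are a non-Gaussian counterpart of the criterion of Aurzada and Mukherjee \cite{aurzada20} for non-negative correlations.

\begin{thm}\label{exponential}
Suppose that $\PP(\xi>x)>0$ for all $x$.
\begin{enumerate}
\item[(a)] Every economy with $\sum_j\psi_j<\infty$ has $\PP(D\ge n)=O(\e^{-cn})$, for some $c>0$ depending on the economy, if and only if $\EE\e^{\theta|\xi|}<\infty$ for some $\theta>0$.
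\item[(b)] If this moment is finite, $\sum_j\psi_j<\infty$, and $F$ is non-decreasing in each shock, then
\[
\PP(D\ge n)=\e^{-\lambda n+o(n)}\qquad\text{for some }0<\lambda<\infty .
\]
\item[(c)] A linear economy with $c_j\ge0$ and $\sum_jc_j=\infty$ satisfies no bound $\PP(D\ge n)=O(\e^{-cn})$ with $c>0$.
\end{enumerate}
\end{thm}

\begin{pf}
By (\ref{transfer}), $\PP(D\ge n)$ has an exponential bound exactly when $p_n$ has one.

(a) Suppose that $H=\EE\e^{\theta(|\xi|+1)}$ is finite. We may assume $S=\sum_j\psi_j>0$. The martingale expansion in Lemma \ref{key}, with $J$ empty, and (\ref{increment}) give
\[
\sum_{t=1}^n|F_t-\EE F_t|\le\sum_sa_s(|\xi_s|+1),\qquad a_s=\sum_{t=1}^n\psi_{t-s},
\]
where $\psi_j=0$ for $j\le0$. Here $0\le a_s\le S$ and $\sum_sa_s=nS$. By independence and Jensen's inequality,
\[
\EE\exp\Bigl(\frac\theta S\sum_sa_s(|\xi_s|+1)\Bigr)\le\prod_sH^{a_s/S}=H^n .
\]
On $B_n$ we have $\sum_t|F_t-\EE F_t|\ge n(2x-|\EE F_1|)/2$. So $\PP(B_n)\le\e^{-n}$ for a large fixed $x$, and (\ref{hazard}) gives the exponential bound.

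Suppose instead that no exponential moment is finite. For each $k\ge1$ choose $x_k\ge8^k$ with $\PP(|\xi|>x_k)\ge\exp(-x_k/8^k)$, and put $n_k=\lfloor x_k/4^k\rfloor$. Use (\ref{family}) with $\mu>0$, $\phi(y)=\EE|\xi|-|y|$ and $\psi_j=\sum_{k:\,n_k\ge j}2^{-k}/n_k$, so that $\sum_j\psi_j=1$. If $|\xi_0|>x_k$, then $F_t\le\mu+1-2^k$ for $1\le t\le n_k$. Hence
\[
p_{n_k}\ge\exp(-x_k/8^k)\,\PP(\xi<2^k-\mu-1)^{n_k}=\e^{-o(n_k)} .
\]

(b) Harris's inequality \cite{harris60} states that decreasing events of independent variables are positively correlated. The events $\{g_t<0\}$ are decreasing, so $p_{n+m}\ge p_np_m$. By Fekete's lemma, $-n^{-1}\log p_n$ has a limit $\lambda\le-\log p_1$. It is positive by (a). Now use (\ref{transfer}) with $n'=2n$.

(c) Fix $0<\delta<1$ and put $w=\PP(\xi<0)$. Define a new product measure $Q$ as follows. Each of $\xi_{1-m},\dots,\xi_n$ is drawn from its original law with probability $1-\delta$, and from that law conditioned to be negative with probability $\delta$. The other shocks are unchanged. An altered shock has density at most $1+\delta/w$ relative to the original law, and a negative mean $-\delta'$.

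For $1\le t\le n$, the $Q$-mean of $g_t$ is at most $\mu-\delta'\sum_{j\le m}c_j$, and its $Q$-variance is at most $(1+1/w)(1+\Psi^2)$. By Chebyshev's inequality we can fix $m$, independently of $n$, so that $Q(g_t<0)\ge1-\delta$. Harris's inequality under $Q$ and the density bound give
\[
p_n\ge(1-\delta)^n(1+\delta/w)^{-(n+m)} .
\]
As $\delta$ is arbitrary, $p_n=\e^{-o(n)}$. \qed
\end{pf}

For example, take Laplace or Gaussian shocks. No economy then has a power-law tail. A linear economy with non-negative coefficients follows the exponential law if and only if its coefficients are summable.

There remains the reduced table, on which both \cite{ormerod01} and \cite{wright05} prefer a power law. Their least-squares fits stop at seven years. Extended beyond that point, the fit with $\beta=3.23$ predicts about four longer recessions, and none occurred. A likelihood takes the empty cells into account. Treat the durations as independent, and normalise each law on all integers $D\ge2$. The 130 durations have $\sum(D-2)=75$ and $\sum\log D=115.50$, so the two log-likelihoods are
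\[
130\log(1-\e^{-\lambda})-75\lambda
\qquad\text{and}\qquad
-115.50\,\beta-130\log(\zeta(\beta)-1),
\]
where $\zeta$ is the Riemann zeta function. For the full table, replace $130$, $75$ and $\zeta-1$ by $336$, $205$ and $\zeta$. These functions are concave, and Table 2 gives their maxima.

\begin{table}[h]
\caption{Maximum log-likelihood of each law}
\begin{tabular}{l l l}
\hline
Data & Exponential law & Power law \\
\hline
All recessions & $-359.0$ \ ($\lambda=0.97$) & $-386.1$ \ ($\beta=2.4$) \\
Two years or more & $-134.6$ \ ($\lambda=1.01$) & $-135.7$ \ ($\beta=3.5$)
\end{tabular}
\end{table}

The exponential law is ahead in both rows, with almost the same rate. The margin in the second row is too small to be decisive. Recessions are also correlated across countries, so these figures are descriptive. But they show that the reduced table gives no reason to prefer a power-law tail.

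Ormerod and Mounfield attribute long recessions to depressed expectations, and Wright regards that explanation as unnecessary. In the model (\ref{model}) it is also insufficient. Expected growth may depend nonlinearly on the whole past, yet shocks that satisfy (\ref{moderate}) never produce a power-law tail. This does not exclude approximate scaling over a few durations. A true power law, however, would need shocks unlike those reported for GDP, or dynamics outside (\ref{model}) and (\ref{memory}), such as discontinuous switches of regime.

\end{document}
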